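\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\Cl}{Cl}

\title[Growth of lap numbers]{Growth of the lap numbers\\ of a piecewise monotone map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37E05, 37B40}
\keywords{Piecewise monotone maps, lap numbers, topological entropy,
Markov diagram, intermediate growth}

\begin{document}
\begin{abstract}
The topological entropy $h$ of a piecewise monotone interval map is the
exponential growth rate of its lap numbers $c_n$. We find the error term
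in this formula: for every map with $d$ laps, continuous or not,
$\log c_n=nh+O(d\log^2n)$ with an absolute constant, and this order is
sharp in both $d$ and $n$. In particular, lap numbers grow either
exponentially or at most like $n^{C\log n}$. We show that they are
polynomially bounded exactly when the map has finitely many periods, and
that all other continuous maps of zero entropy have the lap numbers of
the Feigenbaum map, up to a polynomial factor. The growth gap and the
criterion for polynomial growth hold also for graph maps.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-int}

The topological entropy $h(f)$ of a piecewise monotone interval map $f$
is the exponential growth rate of the number $c_n(f)$ of laps of $f^n$.
This is due to Misiurewicz and Szlenk~\cite{MS} for continuous maps, and
to Misiurewicz and Ziemian~\cite{MZ} for piecewise continuous ones. If
$h(f)>0$, then $f$ is semiconjugate to a map of constant slope
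$e^{h(f)}$, by the theorems of Parry~\cite{Pa}, Milnor and
Thurston~\cite{MT}, and Alsed\`a and Misiurewicz~\cite{AM}. These results
account for the exponential part of the growth. They do not say how much
growth can be hidden in the intervals that the semiconjugacy collapses,
or how fast $c_n(f)$ can grow when $h(f)=0$.

For a fixed continuous map of positive entropy, the generating function
of the lap numbers is meromorphic in the unit disk~\cite{MT}, and this
gives $\log c_n(f)=nh(f)+O(\log n)$ with a constant depending on $f$. The
argument breaks down at zero entropy, when all singularities lie on the
unit circle. So does the conclusion. The kneading determinant of the
Feigenbaum map is $\prod_j(1-t^{2^j})$, and up to a polynomial factor its
lap numbers equal the number $b(n)$ of partitions of $n$ into powers of
$2$. By a theorem of Mahler~\cite{Ma},
\begin{equation}\label{mahler}
\log b(n)\sim\frac{\log^2n}{2\log2}.
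\end{equation}

Here we show that nothing essentially worse can happen. For every map
with $d$ laps and every $n\ge2$,
\[
0\le\log c_n(f)-nh(f)\le330\,d\log^2n
\]
(Theorem~\ref{main}). Up to the constant, this is optimal in both $d$ and
$n$ when $n\ge d^2$ (Theorem~\ref{sharp}). Thus intermediate growth such
as $\exp(n^\alpha)$, $0<\alpha<1$, which occurs for general subshifts, is
impossible for lap numbers. The estimate is also an a priori error bound,
independent of the map, for computing the entropy and hence the slope of
the constant slope model. For earlier work on that problem
see~\cite{CCE,GB} and Milnor's note~\cite{Mi}.

Then we look below the gap. The lap numbers are polynomially bounded if
and only if the map has finitely many periods (Theorem~\ref{poly}). For
continuous maps this can be obtained from kneading theory, and polynomial
bounds are elementary for injective maps and for the interval
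translations of~\cite{BK}; the new point is that no such assumption is
needed. Finally, every continuous map of zero entropy with infinitely
many periods satisfies $\log c_n(f)=\log b(n)+O(\log n)$, whatever the
number of its turning points and period doubling cascades
(Theorem~\ref{cont}). Related results for polynomial entropy of
continuous maps, which does not distinguish between superpolynomial
rates, were obtained by Roth, Roth and Snoha~\cite{RRS}.

The proofs use Hofbauer's Markov diagram~\cite{Ho}, in the symbolic form
in which it is the automaton of Aho and Corasick~\cite{AC}; compare
Buzzi~\cite{Bu}. It is known that the high levels of the diagram carry
little entropy, uniformly in the map (see~\cite{Ho,DT}). We use instead
the fact that the sum of the reciprocals of the levels of its vertices
diverges only logarithmically.

Let $I$ be a compact interval. \emph{Monotone} will mean weakly monotone,
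and an interval may be a single point. We write $f\in\PM$ if
$f\colon I\to I$ and there is a finite set $T$, containing the endpoints
of $I$, such that $f$ is continuous and monotone on each component of
$I\setminus T$. We take $T$ of the least cardinality and call these
components the \emph{laps}. Their number is $d$, so $T$ has $d+1$ points.
The values of $f$ on $T$ are arbitrary. The \emph{period} of a periodic
point is its least period. The letter $C$ denotes absolute constants.

Let $\A$ be the partition of $I$ into the laps and the points of $T$. We
use it as an alphabet. For a word $w=A_0\dots A_{n-1}$ of length
$\abs w=n$, the \emph{cylinder} $I_w=\bigcap_if^{-i}(A_i)$ is either
empty or an interval on which $f,\dots,f^n$ are continuous and monotone.
For the empty word we set $I_\emptyset=I$. Let $L$ be the set of words
with nonempty cylinders, and let $p_n$ be the number of those of length
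$n$. The sequence $p_n$ is nondecreasing and submultiplicative, so
$h=\lim\frac1n\log p_n$ exists. The next lemma shows that $h=h(f)$ and
allows us to count words instead of laps.

\begin{lemma}\label{words}
For every $n\ge1$ we have
$e^{nh}\le c_n\le p_n\le3d\sum_{j=0}^{n-1}(2c_j+1)$.
\end{lemma}

\begin{proof}
The middle inequality is clear. The common refinement of several
partitions of an interval into intervals has at most as many elements as
all of them together. Since $f^{-j}(\A)$ is refined by a partition into
at most $(2d+1)(2c_j+1)$ intervals, the last inequality follows.

The map $g=f^n$ has at most $(m+1)(c_n+1)c_n^m$ nonempty cylinders of
length $m$, because a letter which is a point determines all later
letters. On each of them $g,\dots,g^{m-1}$ are monotone, so it meets at
most $mp_n$ cylinders of $f$ of length $mn$. Hence
$p_{mn}\le m(m+1)(c_n+1)p_nc_n^m$. Letting $m\to\infty$ we get the first
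inequality.
\end{proof}

\section{From words to paths}\label{sec-diagram}

Let $A\in\A$. The leftmost cylinder of length $n+1$ in $A$ is contained
in the leftmost one of length $n$, so the corresponding words are the
prefixes of one infinite word. The same holds for the rightmost
cylinders. We call these infinite words \emph{rays}. There are at most
\[
K=2(2d+1)\le6d
\]
of them. Let $V\subset L$ be the set of all their finite prefixes. It
contains the empty word and all letters. For $w\in L$, let $s(w)$ be the
longest suffix of $w$ that belongs to $V$, and let
$D_w=f^{\abs w}(I_w)$. Note that $wu\in L$ if and only if $D_w$ meets
$I_u$.

\begin{lemma}\label{suffix}
If $w\in L$ then $D_w=D_{s(w)}$. If $A\in\A$ and $wA\in L$ then
$s(wA)=s(s(w)A)$.
\end{lemma}

\begin{proof}
Let $Au\in L\setminus V$. Then there are points $x<y<z$ in $A$ with
$f(y)\in I_u$ and $f(x),f(z)\notin I_u$. By monotonicity the interval
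$I_u$ lies between $f(x)$ and $f(z)$, and by continuity
$I_u\subset f(A)$. Thus $f(I_{Au})=I_u$ and $D_{Au}=D_u$. Deleting the
letters of $w$ one by one, we get the first statement. The second one
holds because a prefix of an element of $V$ belongs to $V$.
\end{proof}

The \emph{diagram} $G$ is the directed graph with vertex set $V$ and an
arrow $v\to s(vA)$, labelled $A$, whenever $vA\in L$. By
Lemma~\ref{suffix}, the paths starting at $v$ correspond bijectively,
through their labels, to the words $u$ with $vu\in L$. The path labelled
$u$ ends at $s(vu)$. In particular, $p_n$ is the number of paths of
length $n$ starting at the \emph{root} $\emptyset$.

We call $\abs v$ the \emph{level} of $v$. There are at most $K$ vertices
on each level. An arrow is either a \emph{climb} $v\to vA$, or a
\emph{fall}, which does not increase the level. No arrow ends at the
root. A \emph{loop} is a closed path of positive length, and a path is
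\emph{simple} if it visits no vertex twice.

\begin{lemma}\label{loop}
If $w$ is the label of a loop at $v$, then $v$ is the longest suffix of
the left-infinite word $\cdots www$ that belongs to $V$.
\end{lemma}

\begin{proof}
We have $v=s(vw^k)$ for every $k$.
\end{proof}

Thus a loop is determined by its label. If the loop is \emph{primitive},
that is, not a repetition of a shorter one, then its label is not a power
of a shorter word.

We say that $p\ge1$ is a period of a word if its letters at distance $p$
coincide. Let $\pi(u)$ be the least period of $u$, with
$\pi(\emptyset)=1$. By the theorem of Fine and Wilf~\cite{FW}, a word
with periods $p,q$ and length at least $p+q$ has period $\gcd(p,q)$.
Consequently,
\begin{equation}\label{fw}
\text{if $p$ is a period of $u$ and $p+\pi(u)\le\abs u$, then $\pi(u)$
divides $p$.}
\end{equation}

\section{Reduction to simple paths}\label{sec-red}

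Fix $n\ge2$ and set $\Lambda=1+\log_2n$. Let $G_n$ be the subgraph of $G$
spanned by the vertices of level at most $n$. Let $\beta_n$ be the larger
of $1$ and the spectral radius of its transition matrix. At most $p_k$
paths of length $k$ start at any vertex, so $\beta_n\le e^h$. Denote by
$S_n$ the number of simple paths in $G_n$, of all lengths, that start at
the root.

For a vertex $v$ of a finite directed graph, let $g(v)$ be the length of
the shortest loop through $v$, or $\infty$ if there is none.

\begin{lemma}\label{girth}
In the graph $G_n$ we have $\sum_v1/g(v)\le3K\Lambda$.
\end{lemma}

\begin{proof}
Let $\ell\le n$ be a power of $2$. It is enough to show that the vertices
with $\ell\le\abs v<2\ell$ contribute at most $3K$. There are at most
$K\ell$ of them, so those with $g(v)>\ell/2$ contribute at most $2K$.

Group the others according to their prefix $u$ of length $\ell$. There
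are at most $K$ groups. Fix one and let $q=\pi(u)$. If $v$ is in this
group and $w$ labels a shortest loop at $v$, then by Lemma~\ref{loop} $u$
occurs in $\cdots www$. By~\eqref{fw}, $q$ divides $\abs w=g(v)$. Hence
$\cdots www$ is the $q$-periodic extension of $u$, cut off at one of $q$
possible positions. Since this word determines $v$, the group has at most
$q$ elements. Each has $g(v)\ge q$, so the group contributes at most $1$.
\end{proof}

\begin{lemma}\label{det}
Let $M$ be the transition matrix of a finite directed graph, with
spectral radius at most $\beta$, where $\beta>0$. Let $0<\theta<1$,
$t=\theta/\beta$ and $\kappa=\sum_v1/g(v)$. Then
\[
(1-\theta)^\kappa\le\det(1-tM)\le1.
\]
\end{lemma}

\begin{proof}
We have
\[
-\log\det(1-tM)=\sum_v\sum_{k\ge1}\frac{t^k(M^k)_{vv}}k\ge0.
\]
Fix $v$ with $g=g(v)<\infty$. The numbers $(M^k)_{vv}$ depend only on the
strongly connected component of $v$. By the Perron--Frobenius Theorem,
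the matrix of this component, divided by its spectral radius, is
conjugate by a diagonal matrix to a stochastic matrix $\Pi$. Hence
$t^k(M^k)_{vv}\le\theta^k(\Pi^k)_{vv}$. The Markov chain with matrix
$\Pi$ visits $v$ at most once in any $g$ consecutive moments. Therefore
$(\Pi^k)_{vv}=0$ for $0<k<g$, and the sum of $(\Pi^k)_{vv}$ over
$jg\le k<(j+1)g$ is at most $1$. Thus the inner sum above is at most
$\sum_{j\ge1}\theta^j/(jg)=-\frac1g\log(1-\theta)$.
\end{proof}

\begin{proposition}\label{reduction}
We have $p_n\le4n^{3K\Lambda}S_n\beta_n^n$.
\end{proposition}

\begin{proof}
Let $M$ be the transition matrix of $G_n$, let $\theta=1-1/n$ and
$t=\theta/\beta_n$. Cramer's rule, with the cofactors expanded over
permutations, gives the standard formula
\[
\bigl((1-tM)^{-1}\bigr)_{uv}
 =\sum_\gamma t^{\abs\gamma}\,\frac{\det(1-tM_\gamma)}{\det(1-tM)}.
\]
Here $\gamma$ runs over the simple paths from $u$ to $v$, and $M_\gamma$
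is obtained from $M$ by deleting the vertices of $\gamma$. By
Lemmas~\ref{girth} and~\ref{det}, every term is at most $n^{3K\Lambda}$.
All paths of length $n$ from the root lie in $G_n$, so
\[
p_nt^n\le\sum_v\bigl((1-tM)^{-1}\bigr)_{\emptyset v}\le n^{3K\Lambda}S_n.
\]
It remains to note that $\theta^{-n}\le4$.
\end{proof}

\section{Main theorem}\label{sec-main}

A simple path cannot spend much time on the low levels. As the next proof
shows, its label is therefore a concatenation of few prefixes of rays.

\begin{lemma}\label{simple1}
We have $S_n\le(Kn+1)^{3K\Lambda}$.
\end{lemma}

\begin{proof}
Let $w\ne\emptyset$ be the label of a simple path in $G_n$ from the root.
Cut off the suffix $s(w)$ and repeat this with what is left. We get
$w=u_1\dots u_m$, where each $u_j=s(u_1\dots u_j)$ is a nonempty vertex
of the path. Let $k_j=\abs{u_j}$, $k_0=0$ and $x_j=k_j/(k_{j-1}+1)$.

After reading $u_1\dots u_{j-1}$ and $i$ letters of $u_j$, the path is on
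a level at most $k_{j-1}+i$. Hence the sum of the reciprocals of the
levels reached while reading $u_j$ is at least
\[
\sum_{i=1}^{k_j}\frac1{k_{j-1}+i}\ge\log(1+x_j).
\]
Since the path is simple,
\[
\sum_{j=1}^m\log(1+x_j)\le\sum_{1\le\abs v\le n}\frac1{\abs v}\le K\Lambda.
\]
On the other hand, $x_1\cdots x_m=k_m\prod_{j<m}k_j/(k_j+1)\ge2^{-m}$.
The function $y\mapsto\log(1+e^y)$ is convex and increasing, so the left
side above is at least $m\log\frac32>m/3$. Thus $w$ is determined by a
sequence of at most $3K\Lambda$ nonempty vertices of $G_n$, and there are
at most $Kn$ such vertices.
\end{proof}

\begin{MainTheorem}\label{main}
If $f\in\PM$ has $d$ laps, then for every $n\ge2$
\[
0\le\log c_n(f)-nh(f)\le330\,d\log^2n.
\]
\end{MainTheorem}

\begin{proof}
By Lemma~\ref{words} and since $\beta_n\le e^h$, it suffices to prove that
\begin{equation}\label{strong}
\log p_n\le n\log\beta_n+330\,d\log^2n.
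\end{equation}
If $d\le n$, then $Kn+1\le6n^2+1\le n^5$. Moreover, $\Lambda\le3\log n$.
Proposition~\ref{reduction} and Lemma~\ref{simple1} give
\[
\log p_n-n\log\beta_n\le\log4+18K\Lambda\log n\le\log4+324\,d\log^2n,
\]
and~\eqref{strong} follows. If $d>n$, then
$\log p_n\le n\log(3d)\le d\log(3n)\le4d\log^2n$, because $\log(3x)/x$
decreases for $x\ge1$.
\end{proof}

\begin{corollary}
A map $f\in\PM$ with $d$ laps has zero entropy if and only if
$c_n(f)\le n^{330\,d\log n}$ for all $n\ge2$.
\end{corollary}

\begin{corollary}
If $f,g\in\PM$ have at most $d$ laps and $c_n(f)=c_n(g)$ for some
$n\ge2$, then $\abs{h(f)-h(g)}\le330\,d\,(\log^2n)/n$.
\end{corollary}

\begin{remark}
By~\eqref{strong}, the entropies $\log\beta_n$ of the finite graphs $G_n$
approach $h(f)$ from below with the same error bound.
\end{remark}

\section{Polynomial growth}\label{sec-poly}

To see what happens below the gap we need a bound for $S_n$ which is
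polynomial in $n$, at the price of a worse dependence on $d$.

\begin{lemma}\label{simple2}
We have $S_n\le n^{Cd^2}$.
\end{lemma}

\begin{proof}
For a nonempty word $y$, let $y^-$ be $y$ without its last letter, and
let $r(y)=\pi(y^-)/\pi(y)\le1$. Give a fall $e\colon x\to y$ of $G_n$ the
weight
\[
\omega(e)=r(y)\,\frac{\abs y^2}{\abs x^2}.
\]
We will show that the set $E$ of falls of any simple path from the root
satisfies the first of the inequalities
\begin{equation}\label{weights}
\prod_{e\in E}\omega(e)\ge n^{-3K},\qquad
\sum_e\omega(e)\le CK^2\Lambda,
\end{equation}
and that the second one holds with the sum over all falls of $G_n$. This
will prove the lemma. Indeed, a simple path from the root can be
reconstructed backwards from $E$ and its last vertex: it enters a vertex
$v$ by the element of $E$ ending at $v$ if there is one, and by the climb
from $v^-$ otherwise. Therefore
\[
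S_n\le(Kn+1)\,n^{3K}\prod_e\bigl(1+\omega(e)\bigr)
   \le(Kn+1)\,n^{3K}e^{CK^2\Lambda}.
\]

The product of $r(y)$ over the nonempty vertices of $G_n$ on one ray
telescopes and is at least $1/n$. The falls of a simple path end at
different vertices, so for them the product of $r(y)$ is at least
$n^{-K}$. The path cannot descend more than it has climbed. Hence the
product of $\abs x/\abs y$ over its falls is at most the product of
$\abs v/(\abs v-1)$ over all vertices with $2\le\abs v\le n$, which is at
most $n^K$. This gives the first inequality in~\eqref{weights}.

For the second one, fix rays $\xi,\eta$ and consider the falls $x\to y$
where $x$ is a prefix of $\xi$ and $y$ is a prefix of $\eta$. We have to
show that their total weight is at most $C\Lambda$. For such a fall,
$y^-$ is a suffix of $x$. Call $\sigma=\abs x-\abs{y^-}\ge1$ its
\emph{shift}, and let $\xi^\sigma$ be $\xi$ without its first $\sigma$
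letters. The label of the fall is not the letter following $x$ in $\xi$,
since otherwise the arrow would be a climb. Thus $y^-$ is the longest
common prefix of $\xi^\sigma$ and $\eta$. In particular, the shift
determines the fall.

The falls with $\abs{y^-}<4$ have total weight at most
$\sum16/\sigma^2$. Let now $\ell$ be a power of $2$ with
$4\le\ell\le n$, and consider the falls with $\ell\le\abs{y^-}<2\ell$.
For $i\ge0$, those with $i\ell/4<\sigma\le(i+1)\ell/4$ satisfy
$\abs y^2/\abs x^2\le64/(4+i)^2$. So it is enough to show that in one
such group the sum of $r(y)$ is at most $3$.

We may assume that the group has shifts $\sigma_1<\dots<\sigma_k$ with
$k\ge2$. Let $u$ be the prefix of $\eta$ of length $\ell$, and let
$q=\pi(u)$. All the words $\xi^{\sigma_j}$ begin with $u$, so the
differences of the shifts are periods of $u$. They are smaller than
$\ell/4$, so by~\eqref{fw} they are multiples of $q$, and
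$k-1\le\ell/(4q)$. Let $\zeta$ be the infinite $q$-periodic word
beginning with $u$. Let $B\ge\ell$ be the length of the longest common
prefix of $\eta$ and $\zeta$. The longest common prefix of
$\xi^{\sigma_j}$ and $\zeta$ has length $R-\sigma_j$, with $R$
independent of $j$. At most one of $B,R$ is infinite, since
$\xi^{\sigma_j}\ne\eta$.

The equality $R-\sigma_j=B$ holds for at most one $j$. If $R-\sigma_j<B$,
then $x$ is the prefix of $\xi$ of length $R$, and the label of the fall
is the letter of $\zeta$ in position $R-\sigma_j+1$. Neither depends on
$j$, and together they determine the arrow. So this also happens for at
most one $j$. For all other $j$, the word $y$ is the prefix of $\eta$ of
length $B+1$, and $\pi(y^-)=q$. A period $p\le B-q$ of $y$ would be a
multiple of $q$, by~\eqref{fw} applied to $y^-$. Then $y$ would have
period $q$, contrary to the definition of $B$. Hence
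$r(y)\le q/(B-q)\le2q/\ell$. The sum of $r(y)$ over the group is
therefore at most $2+\frac\ell{4q}\cdot\frac{2q}\ell<3$.
\end{proof}

A \emph{cycle} is a loop that repeats no vertex except its base point,
considered up to the choice of this point. If two cycles of $G$ have a
common vertex, then there are exponentially many paths, so $h>0$.

Assume that the cycles of $G$ are pairwise disjoint. Then each of them is
a whole strongly connected component. Call distinct cycles
$Q_1,\dots,Q_k$ a \emph{chain} if there is a path from each of them to
the next one. Every path is obtained from a simple one by inserting full
turns around the cycles that the latter meets, and these cycles form a
chain. Writing $q_i$ for the length of $Q_i$, we get from
Lemma~\ref{simple2}
\begin{equation}\label{chains}
p_n\le n^{Cd^2}\max_{\text{chains}}\,
\#\Bigl\{(m_1,\dots,m_k):\ m_i\ge0,\ \sum m_iq_i\le n\Bigr\}.
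\end{equation}

Next we relate loops to periodic points. A periodic sequence
$w^\infty=www\cdots$, and a loop labelled $w$, will be called
\emph{exceptional} if $w^\infty$ is a tail of a ray. Up to shifts, there
are at most $K$ exceptional sequences.

\begin{lemma}\label{periodic}
Assume that $w^k\in L$ for all $k$ and $w^\infty$ is not exceptional.
\begin{enumerate}
\item[(a)] The set $Z_w$ of points with itinerary $w^\infty$ equals
$\bigcap_k\Cl(I_{w^k})$. It is a nonempty compact interval, mapped
continuously into itself by $f^{\abs w}$.
\item[(b)] The word $w$ labels a loop at some vertex $v$. If $uw^k\in L$
for all $k$, then $s(uw^k)=v$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w^\infty=A_0A_1\cdots$. None of its finitely many shifts is a ray,
so there is $N$ such that no word $A_i\dots A_{i+N-1}$ belongs to $V$.
The cylinder of this word is neither leftmost nor rightmost in $A_i$, so
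its closure $F_i$ lies in $A_i$, and $f$ is continuous on $F_i$. Hence
the set $\bigcap_{i<m}f^{-i}(F_i)$ is compact. It contains the cylinder
of $A_0\dots A_{m+N-1}$ and is contained in the cylinder of
$A_0\dots A_{m-1}$. This proves (a).

If the lengths of $s(uw^k)$ were unbounded, then some ray, with its first
$\abs u$ letters deleted, would be a shift of $w^\infty$. So they are
bounded, and for large $k$ the word $s(uw^k)$ is the longest suffix $v$
of $\cdots www$ that belongs to $V$. Taking $u=\emptyset$ we get
$s(vw)=v$, and (b) follows.
\end{proof}

\begin{MainTheorem}\label{poly}
The lap numbers of $f\in\PM$ are bounded by a polynomial if and only if
the set of periods of $f$ is finite. If $f$ has $d$ laps and no periodic
points, then $c_n(f)\le n^{Cd^2}$ for all $n\ge2$.
\end{MainTheorem}

\begin{proof}
By Lemma~\ref{words} we may replace $c_n$ by $p_n$.

Assume that the set of periods is finite. By Lemma~\ref{periodic}(a), a
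primitive loop of length $q$ which is not exceptional gives a point of
period $q$. Since a loop is determined by its label, there are only
finitely many primitive loops. Two cycles with a common vertex would
generate infinitely many of them. So the cycles are disjoint and finitely
many, and~\eqref{chains} is a polynomial bound. If there are no periodic
points, then all cycles are exceptional and the maximum in~\eqref{chains}
is at most $(n+1)^K$.

Assume now that the set of periods is infinite. We may suppose that
$h=0$. If the itinerary of a periodic point has least period $q$, then
the point has period $q$ or $2q$, because $f^q$ maps the interval of
points with this itinerary monotonically into itself. So there are
infinitely many periodic itineraries, and by Lemma~\ref{periodic}(b)
infinitely many cycles. Infinitely many of them meet the path formed by
the prefixes of a single ray. Inserting turns around $k$ of these cycles,
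we get at least $\varepsilon_kn^k$ paths of length at most $n$ from the
root, for some $\varepsilon_k>0$ and all large $n$. Since $k$ is
arbitrary, $p_n$ is not polynomially bounded.
\end{proof}

\section{Continuous maps}\label{sec-cont}

We use the following theorem of Bowen and Franks~\cite{BF} and
Block~\cite{Bl} (see also~\cite{ALM}). If $f$ is a continuous interval
map of zero entropy, then each periodic orbit $P$ has period $2^J$ for
some $J$ and is \emph{simple}. This means that for each $j\le J$, if we
divide $P$ into $2^j$ blocks of equally many consecutive points, then $f$
permutes these \emph{$j$-blocks} cyclically.

Let $P$ be such an orbit. The closed intervals between its consecutive
points will be called \emph{gaps}. A gap has \emph{depth} $j$,
$0\le j<J$, if it separates the two halves of a $j$-block. The
\emph{graph of $P$} has the gaps as vertices, with an arrow $H\to H'$ if
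$H'$ lies between the images of the endpoints of $H$. If $H$ has depth
$j$, then these images lie in the two halves of one $j$-block. So exactly
one arrow from $H$ leads to depth $j$, and all others lead to larger
depths. Consequently, the gaps of depth $j$ form a cycle of length $2^j$,
and the graph has no other cycles. Let $H_j$ be the rightmost gap of
depth $j$. Then $H_{J-1}$ is the rightmost of all gaps.

\begin{lemma}\label{lower}
Let $J\ge2$ and $2^{J+1}\le k<2^{J+2}$. In the graph of a simple orbit of
period $2^J$ there are at least $b(\floor{k/8})$ paths of length $k$ from
$H_0$ to $H_{J-1}$ that visit $H_{J-1}$ only at the end.
\end{lemma}

\begin{proof}
Let $F$ be the map which agrees with $f$ on $P$ and is affine on the
gaps. There is a path of length $m$ from $H$ to $H'$ if and only if
$F^m(H)\supset H'$. Let $j\le J-2$, let $m=2^{j+1}$, and let $x$ be the
right endpoint of $H_j$. The interval $F^m(H_j)$ contains $H_j$, so it
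contains both $x$ and $F^m(x)$. These points lie in different halves of
the rightmost $(j+1)$-block. Hence $F^m(H_j)\supset H_{j+1}$.

Concatenating shortest paths from $H_j$ to $H_{j+1}$, we get a path of
length less than $2^J$ from $H_0$ to $H_{J-1}$ that visits $H_{J-1}$ only
at the end. Take a partition of $\floor{k/8}<2^{J-1}$ with $m_j$ parts
equal to $2^j$. For $1\le j\le J-2$ insert $m_j$ turns at $H_j$, and then
insert as many turns at $H_0$ as are needed to reach the length $k$. The
time spent at each depth determines the partition, so all these paths are
different.
\end{proof}

Paths give lower bounds for lap numbers in the usual way. If $y$ is an
interior point of $H_{J-1}$, then each path of length $k$ ending at
$H_{J-1}$ yields a preimage of $y$ under $f^k$ whose orbit follows the
interiors of the gaps of this path. For all but countably many $y$, these
preimages lie in different laps of $f^k$.

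\begin{lemma}\label{upper}
Let $f\in\PM$ be continuous and let $h(f)=0$. From every chain in $G$ one
can remove at most $21d$ cycles so that the lengths of the remaining ones
are distinct powers of $2$.
\end{lemma}

\begin{proof}
Remove first the exceptional cycles; there are at most $K$ of them. Let
$Q_1,\dots,Q_k$ be what is left, with lengths $q_i$. Let $U_i$ be the
union of the sets $D_u$ over all vertices $u$ that can be reached from
$Q_i$, and let $X_i=\Cl(U_i)$. These sets are invariant, and they
decrease with $i$.

Take a vertex $v$ of $Q_i$ and let $w$ be the label of $Q_i$ at $v$.
Since $f^{q_i}(D_v)\supset D_v$, the set $W_i=\bigcup_mf^{mq_i}(D_v)$ is
an interval with $f^{q_i}(W_i)=W_i$, and $U_i=\bigcup_{j<q_i}f^j(W_i)$.
Hence $X_i$ has a finite number $N_i$ of components, which $f$ permutes
cyclically. Each of them meets all later sets $X_j$, so
$N_i\le N_{i+1}$. The set $D_v$ meets every $I_{w^m}$. By
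Lemma~\ref{periodic}(a), $Z_w\cap\Cl(W_i)$ is a nonempty compact
interval, invariant for $f^{q_i}$. Thus there is a periodic orbit
$O_i\subset X_i$ of period $q_i$ with itinerary $w^\infty$. These
itineraries are different for different $i$, even up to shifts. Moreover,
\begin{equation}\label{disjoint}
O_i\cap U_j=\emptyset\quad\text{for }i<j,
\end{equation}
since otherwise Lemma~\ref{periodic}(b) would give a path from $Q_j$ back
to $Q_i$.

Divide the chain into at most $d+2$ segments on each of which
$X_i\cap T$ is constant. Let $i_0\le i\le i_1$ be one of them. We claim
that, with at most five exceptions, its lengths $q_i$ are distinct powers
of $2$ with $N_{i_0}\le q_i<N_{i_1}$. These ranges are disjoint for
different segments and $K+5(d+2)\le21d$, so the claim implies the lemma.

The first exception is $i=i_1$. Let $i_0\le i<i_1$ and $X=X_{i_1}$. If
$O_i$ meets $X$, then it meets $\Cl(W_{i_1})$, and by~\eqref{disjoint} it
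contains an endpoint of $W_{i_1}$. This gives at most two exceptions.

The other orbits lie in $X_{i_0}\setminus X$. A component of this set
contains no point of $T$, so it lies in a lap. Call it \emph{inner} if
both its endpoints belong to $X$, and \emph{outer} if only one does. Each
component of $X_{i_0}$ contains at most two outer ones. By monotonicity,
the image of an inner component meets no outer one. The image of an outer
component lies on one side of a point of $X$, so it meets at most one
outer component. Therefore an orbit $O_i$ that meets an outer component
stays in the outer ones, and there are at most two possibilities for its
itinerary. This gives the last two exceptions.

It remains to consider the orbits lying in the inner components. Choose a
periodic orbit $P$ with exactly one point in each component of $X$. It is
simple, of period $N_{i_1}=2^J$. An inner component $Y$ is the interval
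between two consecutive components of $X$, so it lies in a gap $H(Y)$ of
$P$, and different inner components lie in different gaps. The endpoints
of $Y$ and those of $H(Y)$ are mapped to the same components of $X$.
Since $f$ is monotone on $Y$, there is an arrow $H(Y)\to H(Y')$ whenever
$f(Y)$ meets $Y'$. Hence $O_i$ runs along the cycle of gaps of some depth
$j<J$. This depth determines the itinerary of $O_i$, and thus determines
$i$. The itinerary repeats after $2^j$ steps and $O_i$ has at least $2^j$
points, so $q_i=2^j<N_{i_1}$. Finally, $q_i\ge N_{i_0}$ because
$O_i\subset X_{i_0}$.
\end{proof}

\begin{MainTheorem}\label{cont}
Let $f\in\PM$ be a continuous map with $d$ laps and zero entropy. Then
$c_n(f)\le n^{Cd^2}b(n)$ for all $n\ge2$. If $f$ has infinitely many
periods, then also $c_n(f)\ge n^{-3}b(n)$, and consequently
\[
\lim_{n\to\infty}\frac{\log c_n(f)}{\log^2n}=\frac1{2\log2}.
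\]
\end{MainTheorem}

\begin{proof}
By Lemma~\ref{upper}, the maximum in~\eqref{chains} is at most
\[
(n+1)^{21d}\sum_{k\le n}b(k)\le(n+1)^{21d+1}b(n).
\]
This gives the upper bound. If $f$ has infinitely many periods, then by
the Sharkovsky Theorem it has orbits of all periods $2^J$. They are
simple, so Lemma~\ref{lower} gives $c_n(f)\ge b(\floor{n/8})$ for
$n\ge8$. For $n<8$ this inequality is trivial. Since
$b(m)=\sum_{k\le m/2}b(k)\le n\,b(\floor{m/2})$ for all $m\le n$, we have
$b(n)\le n^3b(\floor{n/8})$. The limit follows from~\eqref{mahler}.
\end{proof}

\section{Sharpness}\label{sec-sharp}

In Theorem~\ref{cont} the leading term does not depend on $d$. With
discontinuities allowed, finite period doubling cascades can be connected
in series, and this shows that the factor $d$ in Theorem~\ref{main} is
necessary.

\begin{MainTheorem}\label{sharp}
There is $c>0$ such that for all $d\ge2$ and $n\ge\max\{d^2,256\}$ some
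map $f\in\PM$ with at most $d$ laps satisfies $h(f)=0$ and
$\log c_n(f)\ge c\,d\log^2n$.
\end{MainTheorem}

\begin{proof}
For $d=2$ take the Feigenbaum map, for which
$c_n\ge b(\floor{n/8})$. Let $d\ge3$, $m=\floor{d/3}$ and
$k=\floor{n/m}-1$. Then $k\ge\sqrt n\ge16$. Choose $J$ with
$2^{J+1}\le k<2^{J+2}$. Let $P$ be an orbit of period $2^J$ of the
Feigenbaum map, and let $F$ be the map of the convex hull of $P$ which
agrees with it on $P$ and is affine on the gaps. The map $F$ has at most
two laps.

Let $I$ consist of $m$ adjacent copies of this convex hull. Define $f$ as
$F$ on each copy, except that in every copy but the last one the
rightmost gap $H_{J-1}$ is mapped affinely onto the whole next copy. At
the points of discontinuity choose either one-sided limit. Then $f$ has
at most $3m$ laps. The graph of transitions between the gaps has pairwise
disjoint cycles, so the number of its paths grows polynomially, and
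$h(f)=0$.

Take one of the paths of Lemma~\ref{lower} in each copy, and join them by
the arrows from $H_{J-1}$ to the next copy of $H_0$. Extend the result to
the length $n$ by turns at the first $H_0$. We get
$c_n(f)\ge b(\floor{k/8})^m$, and the theorem follows
from~\eqref{mahler}.
\end{proof}

The map in this proof depends on $n$. We do not know the largest value of
$\limsup_n(\log c_n(f))/\log^2n$ for a single discontinuous map of zero
entropy with $d$ laps.

\section{Graph maps}\label{sec-graph}

Let $f$ be a continuous map of a finite graph into itself. Denote by
$c_n(f)$ the least number of arcs into which the edges can be divided so
that $f^n$ maps each arc monotonically into an edge. We call $f$
piecewise monotone if $c_1(f)$ is finite. Cutting the graph open, as
in~\cite{AM}, we obtain the last result.

\begin{MainTheorem}\label{graphs}
If $f$ is a continuous piecewise monotone graph map, then
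$\log c_n(f)=nh(f)+O(\log^2n)$. Moreover, $c_n(f)$ is bounded by a
polynomial if and only if the set of periods of $f$ is finite.
\end{MainTheorem}

\begin{proof}
Identify the open edges with disjoint open subintervals of $I$, and the
vertices with distinct points outside them. Let $\widetilde f$ be equal
to $f$ on this copy of the graph, and let it map the rest of $I$ to one
of the vertices. Then $\widetilde f\in\PM$, and it has the same periodic
points as $f$. The ratio $c_n(\widetilde f)/c_n(f)$ is bounded above and
below by positive constants depending only on the graph. The entropy is
not changed by cutting~\cite[Section~2]{AM}. Now apply
Theorems~\ref{main} and~\ref{poly} to $\widetilde f$.
\end{proof}

\end{document}
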